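# A short proof of the Rondi–Sini far-field to near-field estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rondi and Sini proved that the near field of an outgoing Helmholtz wave depends on its far-field pattern with a stability that improves exponentially with the wavenumber. Their proof rests on uniform asymptotics of Hankel functions in three regimes, including the turning point. We prove their theorem in every dimension, with explicit constants, from one fact: for $\nu\ge 1/2$ the function $e^{-z}z^{\nu}|H^{(1)}_\nu(z)|$ is nonincreasing. This fact follows from Bessel's equation by a single differentiation.

## 1. Introduction

Let $N\ge2$ and $k>0$. Let $u$ solve $\Delta u+k^2u=0$ in $\{x\in\mathbb R^N:|x|>R\}$ and satisfy the Sommerfeld radiation condition. Its far-field pattern is the uniform limit
$$u_\infty(\omega)=\lim_{r\to\infty}e^{-ikr}r^{(N-1)/2}u(r\omega),\qquad \omega\in\mathbb S^{N-1}.$$
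Write $U(r)$ for the $L^2$ norm of $u$ on the sphere $|x|=r$. Fix $R_0>R$, and let $\varepsilon,M>0$ satisfy
$$\|u_\infty\|_{L^2(\mathbb S^{N-1})}\le\varepsilon,\qquad U(R_0)\le M .$$
The following is the main stability theorem of Rondi and Sini [RS, Theorem 4.2], with its constants made explicit.

**Theorem 1.** *Let $1<B_0<B_1$, $1/B_0<b_0<1$ and $\alpha>0$. Take any $a_1\in(0,1)$ and any*
$$\tilde B\ge\max\Big\{\frac1{1-a_1},\ \frac1{\log(b_0B_0)}\Big\}.$$
*Put $C_\alpha=\max\{1,\,1/(e\alpha)\}$ and*
$$k_1(\varepsilon)=\frac1{B_1R_0}\Big(\frac{2}{3\tilde B}\Big)^{1+\alpha}\Big(\frac{b_0e^{a_1}}2\Big)^{\alpha}\,\frac{\log(M/\varepsilon)}{C_\alpha}.$$
*If $1/R_0\le k\le k_1(\varepsilon)$ and $B_0R_0\le r\le B_1R_0$, then*
$$U(r)\le\sqrt3\,M\,b_0^{\,n},\qquad\text{where}\quad n=\bigg(\Big(\frac{b_0e^{a_1}kr}{2}\Big)^{\alpha}\,\frac{\log(M/\varepsilon)}{C_\alpha}\bigg)^{1/(1+\alpha)}.\tag{1}$$
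*If moreover $k=k_1(\varepsilon)$, then*
$$U(r)\le\sqrt3\,M^{1-\beta_1}\varepsilon^{\beta_1},\qquad \beta_1=\frac{\log(1/b_0)}{C_\alpha}\Big(\frac{b_0e^{a_1}}{3\tilde B}\Big)^{\alpha}\Big(\frac r{B_1R_0}\Big)^{\alpha/(1+\alpha)}.\tag{2}$$

This contains the full statement of [RS]:

- There, (1) and (2) have the prefactor $\sqrt{2AB_1}/b_0$ for some $A$. Theorem 1 gives this with $A=3/2$.
- There, $kR_0\ge z_0$ is required for a sufficiently large $z_0\ge1$. Here $kR_0\ge1$ suffices.
- There, the result holds for some $a_1\in(0,1)$ and some $\tilde B$ depending on $B_0$, $b_0$ and $N$. Here every $a_1\in(0,1)$ is allowed, and $\tilde B$ is independent of $N$.
- There, $C_\alpha=1$ for $\alpha\ge\alpha_0\approx0.567$. Here this holds for $\alpha\ge1/e$.

As in [RS], one may enlarge $\tilde B$, depending on $\alpha$, to ensure $\beta_1\le1$.

### Previous work

At fixed frequency, estimates of this type are due to Isakov [I1]; see also Bushuyev [B]. At high frequency, Isakov [I2] gave an elementary proof of a different estimate. It is for $N=3$, assumes an $H^1$ bound on the sphere where $u$ is estimated, and improves only polynomially in $k$. The later fixed-frequency variant of Blåsten and Liu [BL, Proposition 5.2] takes its Hankel function bounds from [RS].

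The only earlier proof of the Rondi–Sini theorem that I know is the original one. It first establishes two-sided bounds for $|H^{(1)}_\nu(z)|$ with $\nu$ below, near and above $z$ [RS, Theorem 3.9]. These use monotonicity of $J_\nu$ and $Y_\nu$ in the order, Matviyenko's error bounds on both sides of the turning point [M], and Langer's turning-point asymptotics [L]. The three regimes are then treated separately in the spherical harmonic expansion of $u$.

### What is new

The contribution is a proof that needs no uniform asymptotics and no division into these regimes. The key observation is that $k\le k_1(\varepsilon)$ forces $n$ to be a large multiple of $kr$. A loss of $e^{kr}$ is therefore absorbed by the strict inequalities $a_1<1$ and $b_0>1/B_0$, which are already in the original statement. Once this loss is allowed, a single monotone quantity controls all the modes. It yields the explicit inequality of Proposition 3, from which Theorem 1 follows by substitution.

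The splitting into low and high modes and the choice of $n$ come from [I1] and [RS]. The inequality behind Lemma 2 is equivalent to $|H^{(1)}_{\nu-1}|\le|H^{(1)}_\nu|$ for $\nu\ge1/2$, which is classically deduced from Nicholson's integral [W, §13.73]. We prove it directly, using the idea from complex scaling that outgoing waves decay in the upper half-plane. Integrating a ratio bound to compare two arguments is a standard device for modified Bessel functions; see [La].

Section 2 recalls textbook facts and Section 3 is the whole proof. Section 4, which is not needed for Theorem 1, recovers the other far-field to near-field results of [RS].

## 2. Standard facts

Write $H_\nu=H_\nu^{(1)}$. We use Bessel's equation, the identity $(zH_1)'=zH_0$, and the leading behaviour at $\infty$ and at $0$ for *fixed* order [D, §§10.2, 10.6, 10.7, 10.17]:
$$H_\nu(\zeta)\sim\sqrt{\frac2{\pi\zeta}}\,e^{i(\zeta-\nu\pi/2-\pi/4)},\quad H_\nu'(\zeta)\sim iH_\nu(\zeta)\qquad\big(\zeta\to\infty,\ 0\le\arg\zeta\le\tfrac\pi2\big),\tag{3}$$
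$$z^\nu|H_\nu(z)|\to 2^\nu\Gamma(\nu)/\pi\qquad(z\to0^+,\ \nu>0).\tag{4}$$
Define
$$m_s(z)=\sqrt{\pi z/2}\;|H_{s+1/2}(z)|,\qquad s_j=j+\frac{N-3}2\quad(j=0,1,\dots).$$
Every $s_j$ is nonnegative, except that $s_0=-1/2$ when $N=2$.

**Separation of variables.** Let $c_j$ be the $L^2$ norm of the projection of $u_\infty$ onto the spherical harmonics of degree $j$. Then
$$\sum_jc_j^2\le\varepsilon^2,\qquad U(r)^2=\sum_jc_j^2\,m_{s_j}(kr)^2\quad(r>R).\tag{5}$$
Indeed, if $Y$ is a spherical harmonic of degree $j$, then $v(r)=r^{(N-1)/2}\langle u(r\,\cdot),Y\rangle$ solves $v''+(k^2-s_j(s_j+1)r^{-2})v=0$. So $v$ is a linear combination of $\sqrt r\,H_{s_j+1/2}(kr)$ and its complex conjugate. Since $e^{-ikr}v(r)\to\langle u_\infty,Y\rangle$, (3) excludes the conjugate and gives $|v(r)|=|\langle u_\infty,Y\rangle|\,m_{s_j}(kr)$. Parseval's identity gives (5).

**Stirling's formula.** We use it in the form
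$$\sqrt\pi\,(s/e)^s\le\Gamma(s+\tfrac12)\le\sqrt{2\pi}\,(s/e)^s\qquad(s\ge0,\ \ 0^0=1).\tag{6}$$
To check the constants, note that $\Gamma(s+\frac12)(e/s)^s$ has limits $\sqrt\pi$ at $0$ and $\sqrt{2\pi}$ at $\infty$. With $\psi=\Gamma'/\Gamma$, its logarithmic derivative is $\psi(s+\frac12)-\int_s^{s+1}\psi$, which is nonnegative because $\psi$ is concave.

## 3. The proof

**Lemma 2.** *For $s\ge0$ and $0<x\le z$,*
$$m_s(z)\le e^{z-x}\Big(\frac xz\Big)^s m_s(x),\tag{7}$$
$$m_s(z)\le\sqrt2\,e^{z}\Big(\frac{2s}{ez}\Big)^s.\tag{8}$$
*Also $m_{-1/2}(z)\le m_{1/2}(z)$.*

*Proof.* Put $h(\zeta)=\zeta^{s+1/2}H_{s+1/2}(\zeta)$ for $\operatorname{Re}\zeta>0$. Bessel's equation becomes
$$h''=\frac{2s}\zeta\,h'-h.\tag{9}$$
Fix $z>0$ and let $\zeta=z+iy$ with $y\ge0$. Since $h'\bar h+h\overline{h'}$ is real, (9) gives
$$\frac{d}{dy}\big(|h|^2-|h'|^2\big)=2\operatorname{Re}\big(ih'\bar h-ih''\overline{h'}\big)=-\frac{4sy}{|\zeta|^2}\,|h'|^2\le0 .$$
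By (3), $h$ and $h'$ tend to $0$ as $y\to\infty$. So $|h|^2-|h'|^2$ is nonnegative at $y=0$:
$$|h'(z)|\le|h(z)|\qquad(z>0).\tag{10}$$
Hence $(|h|^2)'\le2|h|^2$ on $(0,\infty)$, and
$$e^{-z}z^sm_s(z)=\sqrt{\pi/2}\;e^{-z}|h(z)|$$
is nonincreasing. This is (7). By (4) and (6), the limit of this function at $0$ is $2^s\Gamma(s+\frac12)/\sqrt\pi\le\sqrt2\,(2s/e)^s$, which gives (8). Finally, for $s=1/2$ we have $h=zH_1$ and $h'=zH_0$, so (10) says that $m_{-1/2}\le m_{1/2}$. ∎

**Proposition 3.** *For all $k>0$, all $r\ge R_0$ and all real $n\ge\frac12\max\{1,ekr\}$,*
$$U(r)^2\le e^{2kr}\bigg[\,2\Big(\frac{2n}{ekr}\Big)^{2n}\varepsilon^2+\Big(\frac{R_0}r\Big)^{2n}M^2\bigg].\tag{11}$$

*Proof.* For $0\le s\le n$, (8) and $2n\ge ekr$ give
$$m_s(kr)\le\sqrt2\,e^{kr}\Big(\frac{2n}{ekr}\Big)^{n}.$$
This also holds for $s=-1/2$, because $m_{-1/2}\le m_{1/2}$ and $n\ge1/2$. For $s>n$, (7) gives
$$m_s(kr)\le e^{kr}\Big(\frac{R_0}r\Big)^n m_s(kR_0).$$
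Insert these bounds in (5), and use $\sum c_j^2\le\varepsilon^2$ and $\sum c_j^2m_{s_j}(kR_0)^2\le M^2$. ∎

**Proof of Theorem 1.** Since $k_1(\varepsilon)>0$, we have $M>\varepsilon$. Let $n$ be as in (1). Multiplying $kr\le k_1(\varepsilon)B_1R_0$ by $(kr)^\alpha$ and taking the $(1+\alpha)$-th root gives
$$n\ge\tfrac32\tilde B\,kr .$$
As $\tilde B\ge1$ and $kr\ge1$, Proposition 3 applies. The choice of $\tilde B$ also gives
$$e^{kr}\le e^{(1-a_1)n}\qquad\text{and}\qquad e^{kr}\le(b_0B_0)^n .$$
Use the first bound in the first term of (11), and the second bound with $R_0/r\le1/B_0$ in the second term. This yields
$$U(r)^2\le b_0^{2n}\big(2\,t^{2n}\varepsilon^2+M^2\big),\qquad t=\frac{2n}{b_0e^{a_1}kr}.$$
By the definition of $n$ and the elementary inequality $\log t\le t^\alpha/(e\alpha)$,
$$\log(M/\varepsilon)=C_\alpha\,n\,t^\alpha\ge n\log t.\tag{12}$$
Thus $t^n\varepsilon\le M$, and $U(r)^2\le3b_0^{2n}M^2$. This is (1). When $k=k_1(\varepsilon)$, substitution gives $n\log(1/b_0)=\beta_1\log(M/\varepsilon)$, so (1) becomes (2). ∎

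## 4. Complements

### 4.1. Bounded frequencies

Let $M>\varepsilon$ and $r\ge B_0R_0$. Define $n$ as in (1), now with $b_0=1/B_0$ and any $a_1\le1$. If $n\ge\frac12\max\{1,ekr\}$, then (11) and (12) give, without absorbing the exponential,
$$U(r)\le\sqrt3\,e^{kr}\,M\,B_0^{-n}.$$
For $kr\le z_2$ and $a_1=\log(e/2)$, this gives [RS, Theorem 4.1], whose hypothesis ensures $n\ge\frac12+\frac12\max\{N,e^2z_2\}$.

### 4.2. Very high frequencies

**Proposition 4.** *Let $0<\theta<1$, $r\ge R_0$ and $\theta kr\ge1$. Then*
$$U(r)^2\le\frac{2}{1-\theta^2}\,\varepsilon^2+\frac r{R_0}\,e^{-2\delta kr}M^2,\qquad \delta=\theta\log\frac r{R_0}-1+\frac{R_0}r .$$

*Proof.* We use the classical energy argument for Bessel's equation. For $s\ge0$, the function $f(z)=\sqrt{\pi z/2}\,H_{s+1/2}(z)$ solves $f''+qf=0$, where $q=1-s(s+1)/z^2$. The energy $|f'|^2+q|f|^2$ has derivative $q'|f|^2\ge0$, and it tends to $2$ at infinity by (3). Hence $q\,m_s^2\le2$.

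It follows that $m_s(kr)^2\le2/(1-\theta^2)$ for $0\le s\le\theta kr-\frac12$. This range includes $s=1/2$, so the bound also holds for $s=-1/2$. For $s>\theta kr-\frac12$, (7) gives
$$m_s(kr)^2\le e^{2k(r-R_0)}\Big(\frac{R_0}r\Big)^{2\theta kr-1}m_s(kR_0)^2=\frac r{R_0}\,e^{-2\delta kr}\,m_s(kR_0)^2 .$$
Now sum in (5). ∎

Suppose $kR_0\ge1$ and $3eR_0\le r\le B_1R_0$, and take $\theta=3/4$. Then $\delta\ge\frac34\log(3e)-1>\log\frac32$, so
$$U(r)^2\le5\varepsilon^2+B_1(2/3)^{2kr}M^2 .$$
This implies [RS, Proposition 4.3]. That result requires at least $B_0\ge3e$, and in place of $(2/3)^{2kr}$ it has $(kr/\tilde C_0)(2/3)^{2kr/\tilde C_0}$, with $2\le\tilde C_0\le kr$.

If also $M\le C_2k^\tau$ with $\tau>0$, then $(2/3)^{kr}M\le C(\tau)\,C_2\,r^{-\tau}(3/4)^{kr}$. So, as soon as $kr\log(4/3)\ge\log(1/\varepsilon)$, we have $U(r)\le C\varepsilon$ with $C$ independent of $k$. This gives the Lipschitz estimate of [RS, Corollary 4.4].

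Proposition 4 also removes the requirement that $r/R_0$ be large. For every $r>R_0$ we have $\log(r/R_0)>1-R_0/r$, so $\delta>0$ when $\theta$ is close enough to $1$.

### 4.3. Lower bounds

On the positive real axis, (9) gives $(|h|^2+|h'|^2)'=4s|h'|^2/z\ge0$. Together with (10), this shows that $2|h(z)|^2\ge|h(x)|^2$ for $0<x\le z$. Using this, and then letting $x\to0$ with (4) and (6), we obtain for $s\ge0$
$$\sqrt2\,m_s(z)\ge\Big(\frac xz\Big)^sm_s(x),\qquad \sqrt2\,m_s(z)\ge\Big(\frac{2s}{ez}\Big)^s.\tag{13}$$
Let $u$ consist of a single mode with $s_j\ge\frac12\max\{1,ekr\}$. Take $n=s_j$, and let $\varepsilon$ and $M$ be the exact norms. By (13), the bracket in (11) is at most $6U(r)^2$. For these $n$, Proposition 3 is therefore sharp up to the factor $6e^{2kr}$.

With $\nu=s+\frac12$, the second bound in (13) and $(1+\frac1{2s})^s\le\sqrt e$ also give
$$|H_\nu(z)|\ge\frac1{\sqrt{e\pi z}}\Big(\frac{2\nu}{ez}\Big)^{\nu-1/2}\qquad(\nu\ge\tfrac12,\ z>0).$$
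This implies the Hankel function bound used in the instability analysis of [RS, §6]. So the three-regime theorem [RS, Theorem 3.9], which we have neither used nor reproved, is not needed there either.
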